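\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}

\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{The generalized lower bound theorem\\ for cubical spheres with simple zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubical Generalized Lower Bound Conjecture of Adin (1996) and Babson, Billera, and Chan (1997) predicts that a cubical $(d-1)$-sphere satisfies $g^c_k\geq 0$ for all $k\leq d/2$. We prove it, for all $d$ and $k$, for spheres in which no zone passes twice through a vertex. These include all spheres that are subcomplexes of a cube or of a cubical lattice. For this class we also characterize equality when $2k<d$ and determine the closed convex hull of the $f$-vectors. The inequalities extend, with Betti number terms, to manifolds immersed in a cube. For arbitrary cubical spheres we obtain them only up to an error term supported on the offending vertices.
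\end{abstract}

\section{Introduction}

How few $(k-1)$-faces can a cubical $(d-1)$-sphere have, once the numbers of its lower-dimensional faces are fixed? For simplicial spheres, this question is answered by the inequalities $g_k\geq 0$ for $k\leq d/2$. They were conjectured by McMullen and Walkup \cite{MW}, proved for polytopes by Stanley \cite{Stanley80}, and proved for spheres in \cite{Adiprasito, PP, KX}. The case of equality was settled by Murai and Nevo \cite{MN}.

Adin \cite{Adin} introduced cubical counterparts $h^c_k$ and $g^c_k$ of the $h$- and $g$-numbers. For example,
$$g^c_1=f_0-2^d \qquad\text{and}\qquad g_2^c=2f_1-(d+1)f_0+2^d.$$
He asked whether $h^c_k\geq 0$ for all Cohen--Macaulay cubical complexes, which he proved for shellable ones, and whether $g^c_k\geq 0$ for all cubical $d$-polytopes and all $k\leq d/2$. The second statement was extended to spheres by Babson, Billera, and Chan \cite{BBC} and is known as the cubical Generalized Lower Bound Conjecture (cubical GLBC). Its case $k=2$ goes back to Jockusch \cite{Jockusch}.

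The conjectured inequalities cannot be improved: the closed convex hull of the $g^c$-vectors contains the nonnegative orthant, both for spheres \cite{BBC} and for polytopes \cite{AKN}. Much less has been published on their validity. The case $k=1$ is due to Blind and Blind \cite{BB} for polytopes and to Klee \cite{Klee} for pseudomanifolds. The case $d=2k+1$ follows from the simplicial inequalities for the vertex links. For general $k$, however, $g^c_k$ is an \emph{alternating} sum of $g$-numbers of vertex links, so the simplicial inequalities do not determine its sign.

A \emph{zone} of a cubical complex is a class of the equivalence relation on edges generated by ``being opposite in a square.'' We say that the complex has \emph{simple zones} if, at each vertex, all edges belong to different zones. For a sphere, this means that it admits an immersion into a cube (Lemma~\ref{lm:labeling}). Examples include all subcomplexes of cubes and of cubical lattices, and hence cubical zonotopes, cubical barycentric subdivisions of simplicial spheres, and the neighborly cubical polytopes of \cite{JZ}.

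Throughout, $d\geq 3$, spheres and manifolds are $\Z/2\Z$-homology spheres and closed $\Z/2\Z$-homology manifolds, and $\tilde\beta_j$ denotes a reduced Betti number over $\Z/2\Z$. We prove two main results.
\begin{enumerate}
\item Every cubical $(d-1)$-sphere with simple zones satisfies the cubical GLBC. More generally, every cubical $(d-1)$-manifold immersed in a cube satisfies
$$g^c_k\geq 2^d\big(\tilde\beta_{k-1}-\tilde\beta_{k-2}+\dots\pm\tilde\beta_0\big)\quad\text{for } 1\leq k\leq d/2;$$
see Theorem~\ref{thm:main1}.
\item For $2k<d$, equality holds if and only if all vertex links have $g_k=0$. If the manifold is a sphere and a subcomplex of a cube, this happens exactly when it is $(k-1)$-stacked; see Theorem~\ref{thm:main2}.
\end{enumerate}

As a consequence, we find all linear inequalities satisfied by the face numbers of spheres with simple zones (Corollary~\ref{cor:cone}). We also answer Adin's first question over $\Z/2\Z$ when no zone crosses itself (Proposition~\ref{prop:CM}). We do \emph{not} prove the cubical GLBC in full. Zones can cross themselves even in polytopes \cite{SZ}, and for such spheres we have only the weaker bound of Proposition~\ref{prop:error}.

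Our construction resembles an idea of Novik and Zheng \cite[Lemmas 3.1 and 3.3]{NZ}. For an edge $uv$ of a simplicial sphere, they take a stress on a cone over the link of $uv$, view it in the stars of both $u$ and $v$, and compare the two. In a cubical complex, the links of adjacent vertices also share a cone over the link of the edge. If coordinates are attached to zones, stresses on this cone can be moved from one link to the other. Doing so along all edges at once turns the stress spaces of the links into a chain complex, whose homology we compute in low degrees. The number $g^c_k$ is then bounded below by the rank of a differential. The form of our bound for manifolds is modeled on the simplicial one conjectured by Bagchi and Datta \cite{BD}, which Murai \cite{Murai} derived from the Lefschetz property of vertex links by a different method.

Section~2 collects background on cubical complexes, Stanley--Reisner rings, and stresses. Section~3 constructs the complex just described. The two main results are proved in Sections~4 and~5, and Section~6 lists what remains open.

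\section{Preliminaries}
\subsection{Cubical complexes and face numbers}

A \emph{cubical complex} $X$ is a finite regular cell complex in which each closed cell, or \emph{face}, is a combinatorial cube, and any two faces are disjoint or meet in a face. We write $V(X)$ for the vertex set and $f_i(X)$ for the number of $i$-faces. The edges of an $n$-face fall into $n$ parallel classes, called its \emph{directions}.

The \emph{link} $L_v$ of a vertex $v$ is the simplicial complex on the set of edges at $v$ in which a set of edges is a face if it is the set of all edges at $v$ of some face of $X$. A \emph{simplicial $(n-1)$-sphere} means a pure simplicial complex in which the link of each face $\sigma$, including $\emptyset$, has the $\Z/2\Z$-homology of an $(n-1-|\sigma|)$-sphere. We call $X$ a \emph{cubical $(d-1)$-manifold} if every $L_v$ is a simplicial $(d-2)$-sphere. It is a \emph{cubical $(d-1)$-sphere} if, in addition, $\tilde\beta_j(X)=0$ for $j<d-1$. Unreduced Betti numbers are denoted by $\beta_j$.

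For an $(n-1)$-dimensional simplicial complex $L$, define
$$\sum_j h_j(L)t^j=\sum_{\sigma\in L}t^{|\sigma|}(1-t)^{n-|\sigma|}\qquad\text{and}\qquad g_j(L)=h_j(L)-h_{j-1}(L).$$
For a pure $(d-1)$-dimensional cubical complex $X$, put $h^{sc}_j=\sum_v h_j(L_v)$ and $g^{sc}_j=\sum_v g_j(L_v)$. Adin's numbers are defined by $h^c_0=2^{d-1}$, $h^c_j+h^c_{j+1}=h^{sc}_j$, and $g^c_k=h^c_k-h^c_{k-1}$. Explicitly, for $k\geq 1$,
\begin{align}
h^c_k&=\sum_{j=0}^{k-1}(-1)^{k-1-j}h^{sc}_j+(-1)^k2^{d-1}, \label{eq:hc}\\
g^c_k&=\sum_{j=0}^{k-1}(-1)^{k-1-j}g^{sc}_j+(-1)^k2^{d}. \label{eq:gc}
\end{align}
Spheres satisfy $h^c_k=h^c_{d-k}$ \cite{Adin}. Hence the $f$-vector of a sphere and its \emph{$g^c$-vector} $(g^c_1,\dots,g^c_{\lfloor d/2\rfloor})$ are affine functions of each other. For a manifold we set
\begin{equation}\label{eq:gtilde}
\tilde g^c_k:=g^c_k-2^d\sum_{j=0}^{k-1}(-1)^{k-1-j}\tilde\beta_j=\sum_{j=0}^{k-1}(-1)^{k-1-j}\big(g^{sc}_j-2^d\beta_j\big).
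\end{equation}

Identify the vertex set of the $N$-cube $I^N$ with $(\Z/2\Z)^N$, and let $\epsilon_1,\dots,\epsilon_N$ be the standard basis. A \emph{labeling} of $X$ is a map $\phi:V(X)\to(\Z/2\Z)^N$ with two properties:
\begin{itemize}
\item for each edge $e=vw$, there is a \emph{color} $c(e)\in[N]$ with $\phi(v)+\phi(w)=\epsilon_{c(e)}$;
\item opposite edges of each square have the same color.
\end{itemize}
A vertex is \emph{good} if the edges containing it have distinct colors. The labeling is an \emph{immersion} if all vertices are good. The inclusion of a subcomplex of $I^N$ is an immersion.

\begin{lemma}\label{lm:labeling}
If $\beta_1(X)=0$, then $X$ has a labeling whose color classes are the zones. In particular, a cubical sphere has simple zones if and only if it admits an immersion.
\end{lemma}
\begin{proof}
Each square has an even number of edges in each zone. Thus the indicator function of a zone is a cocycle modulo $2$, and hence the coboundary of a function on $V(X)$. Take these functions as the coordinates of $\phi$. The second claim follows because, in any labeling, the color is constant on each zone.
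\end{proof}

\subsection{The Stanley--Reisner ring}

Let $\F=(\Z/2\Z)(a_{i,r}: i\in[N],\, r\in[d])$, where the $a_{i,r}$ are indeterminates. Let $S=\F[x_1,\dots,x_N]$ and $\theta_r=\sum_i a_{i,r}x_i$.

The \emph{Stanley--Reisner ring} $\F[L_v]$ has one variable $x_e$ for each edge $e$ at $v$, and the monomials supported on faces of $L_v$ form a basis of it. Given a labeling, we make $\F[L_v]$ a graded $S$-module by letting $x_i$ act as the sum of the $x_e$ with $c(e)=i$. If $v$ is good, then $\theta_1,\dots,\theta_d$ act as linear forms whose coefficients are algebraically independent. We call such forms \emph{generic}.

We need the algebraic $g$-theorem in characteristic two, due to Papadakis and Petrotou \cite{PP}; see also \cite[Theorem 1.2]{KX}.

\begin{theorem}\label{thm:lefschetz}
Let $L$ be a simplicial $(d-2)$-sphere, and let $\theta_1,\dots,\theta_d$ be generic linear forms in its Stanley--Reisner ring $\F[L]$. Then $\theta_1,\dots,\theta_{d-1}$ is a regular sequence, and $A=\F[L]/(\theta_1,\dots,\theta_{d-1})$ satisfies $\dim A_j=h_j(L)$. The map $\cdot\,\theta_d:A_j\to A_{j+1}$ is injective for $2j\leq d-2$ and surjective for $2j\geq d-2$. In particular, $\dim (A/\theta_dA)_j=g_j(L)$ for $j\leq d/2$.
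\end{theorem}

\noindent In \cite{KX}, the role of $\theta_d$ is played by the sum of the variables. That form is a specialization of a generic one, so the version above follows.

\subsection{Stacked spheres}

The next theorem is due to Murai and Nevo \cite{MN}; we use it as stated in \cite[Theorem 2.6]{NZ}.

\begin{theorem}\label{thm:MN}
Let $L$ be a simplicial $(d-2)$-sphere with $g_k(L)=0$, where $1\leq k<d/2$. Let $T$ consist of those sets of vertices all of whose subsets of size at most $k$ are in $L$. Then $T$ is an $\R$-homology $(d-1)$-ball with boundary $L$, and every face of $T$ of size at most $d-k$ lies in $L$.
\end{theorem}

We call a cubical $(d-1)$-sphere $X$ \emph{$(k-1)$-stacked} if it is a subcomplex of an $\R$-acyclic cubical complex $B$ with the same $(d-k)$-skeleton, such that the link $T_v$ of each vertex $v$ in $B$ is an $\R$-homology $(d-1)$-ball with boundary $L_v$. The following computation is the cubical form of an observation from \cite{MW}; compare \cite{BBC}.

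\begin{lemma}\label{lm:stacked}
If $1\leq k\leq d/2$ and $X$ is $(k-1)$-stacked, then $g^c_k(X)=0$.
\end{lemma}
\begin{proof}
For a homology ball, $\sum_j h_{d-j}(T_v)t^j$ equals the sum of $t^{|\sigma|}(1-t)^{d-|\sigma|}$ over the interior faces $\sigma$; see \cite[Section II.7]{Stanley96}. These faces have size greater than $d-k$, so $h_j(T_v)=0$ for $j\geq k$. For $j<k$ we have $h_j(T_v)=g_j(L_v)$, because $T_v$ and $L_v$ have the same faces of size at most $j$. Evaluating the $h$-polynomials at $-1$ and summing over $v$ gives
$$\sum_{j<k}(-1)^jg^{sc}_j=\sum_v\sum_{\sigma\in T_v}(-1)^{|\sigma|}2^{d-|\sigma|}=2^d\sum_i(-1)^if_i(B)=2^d.$$
Now apply \eqref{eq:gc}.
\end{proof}

\subsection{The stress spaces}

An \emph{affine $j$-stress} on $L_v$ is a linear functional on the degree $j$ part of $\F[L_v]/(\theta_1,\dots,\theta_d)$. The transpose of multiplication by $x_e$ is denoted by $\partial_e$. It takes $j$-stresses to $(j-1)$-stresses that live on the star $\st(e,L_v)$, meaning that they vanish on all monomials not supported on this star.

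\section{Moving stresses along edges}

Let $X$ be a cubical complex with a labeling, and let $e=vw$ be an edge. The stars $\st(e,L_v)$ and $\st(e,L_w)$ are cones with apex $e$, and they are isomorphic: an edge at $v$ that spans a square with $e$ corresponds to the opposite edge of that square. This isomorphism preserves colors. So if $\omega$ is a stress on $L_v$, then $\partial_e\omega$ is a stress on both $L_v$ and $L_w$. We send $\omega$ to the sum of these two copies, taken over all edges $e$ at $v$. It is more convenient to work with the transpose of this map, which we now define.

Let $M(X)=\bigoplus_v\F[L_v]$. Its monomials correspond to triples $(v,F,\mu)$, where $F$ is a face, $v$ is a vertex of $F$, and $\mu$ is a monomial in the directions of $F$ in which every direction occurs. We call $F$ the \emph{carrier}. For $e=vw$, let $t_e$ be the linear map that sends $(v,F,\mu)$ to $(w,F,\mu)$ whenever $F\supseteq e$. Define
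$$D(a)=\sum_{e\ni v}\big(x_ea+t_e(x_ea)\big)\qquad\text{for } a\in\F[L_v].$$
By an \emph{$S$-complex} we mean a graded $S$-module with an $S$-linear differential of degree one. Its cohomology is indexed by the same grading.

\begin{lemma}\label{lm:cohomology}
The pair $(M(X),D)$ is an $S$-complex, and $H^j(M(X))\cong H^j(X;\F)$ for all $j$.
\end{lemma}
\begin{proof}
Suppose first that $X$ is an $n$-cube $F$. Let $z_1,\dots,z_n$ be variables for its directions, and let $s_p$ be the reflection of $V(F)$ in the $p$-th direction. Then
$$M(F)=\F[z_1,\dots,z_n]\otimes\F^{V(F)},\qquad D=\sum_p z_p(1+s_p),$$
and $x_i$ acts as the sum of the $z_p$ of color $i$. All of these operators commute, and $(1+s_p)^2=0$. As the characteristic is two, $D$ is $S$-linear and $D^2=0$.

In general, $D$ and the $x_i$ can only enlarge carriers. Thus, for each face $F$, the projection $M(X)\to M(F)$ that kills the monomials whose carriers are not contained in $F$ commutes with $D$ and with the $x_i$. These projections are jointly injective, which proves the first claim.

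For a face $F$, let $\mu_F$ be the product of its directions and let $F^*$ be the cellular cochain dual to $F$. Define $\iota(F^*)=\sum_{v\in F}(v,F,\mu_F)$. In $D\iota(F^*)$, the terms coming from edges of $F$ cancel in pairs. Each face $G$ that has $F$ as a facet contributes $\iota(G^*)$. Hence $\iota$ is a map of cochain complexes.

Filter both complexes by the dimension of the carrier. The associated graded complex of $M(X)$ has one summand for each face $F$. If $\dim F=n$, this summand is the tensor product of $n$ copies of
$$z\,\F^2\xrightarrow{\,z(1+s)\,}z^2\,\F^2\xrightarrow{\,z(1+s)\,}z^3\,\F^2\longrightarrow\cdots,$$
where $s$ swaps the two coordinates. The cohomology of the displayed complex is spanned by $z\cdot(1,1)$. So the cohomology of the summand is one-dimensional and spanned by $\iota(F^*)$. Thus $\iota$ is a quasi-isomorphism on the associated graded complexes. Since the filtration is finite, $\iota$ is a quasi-isomorphism.
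\end{proof}

In particular, $Q:=M(I^N)$ is a free $S$-module with basis $[u]$, $u\in(\Z/2\Z)^N$, and differential
\begin{equation}\label{eq:Q}
D[u]=\sum_i x_i\big([u]+[u+\epsilon_i]\big).
\end{equation}
Its cohomology is spanned by the degree zero element $\sum_u[u]$. The next lemma strengthens Lemma~\ref{lm:cohomology} by taking the action of $S$ into account.

\begin{lemma}\label{lm:splitting}
There is an $S$-linear quasi-isomorphism $\bigoplus_j Q(-j)^{\beta_j(X)}\to M(X)$.
\end{lemma}
\begin{proof}
Give the monomial $\prod_e x_e^{n_e}\in\F[L_v]$ the \emph{weight} $\phi(v)+\sum_e n_e\epsilon_{c(e)}\in(\Z/2\Z)^N$. Let $\pi_u$ be the projection of $M(X)$ onto the span of the monomials of weight $u$. Write $D=\sum_ix_i+Y$, where $Y(a)=\sum_e t_e(x_ea)$. The operator $x_i$ adds $\epsilon_i$ to the weight. The operator $Y$ preserves weights, since each of $x_e$ and $t_e$ adds $\epsilon_{c(e)}$.

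Let $z$ be a cocycle of degree $j$. Then $0=\pi_uDz=\sum_ix_i\pi_{u+\epsilon_i}z+Y\pi_uz$, and therefore
$$D\pi_uz=\sum_i x_i\big(\pi_uz+\pi_{u+\epsilon_i}z\big).$$
By \eqref{eq:Q}, the assignment $[u]\mapsto\pi_uz$ defines a map of $S$-complexes $Q(-j)\to M(X)$. It sends $\sum_u[u]$ to $z$. Now let $z$ run through representatives of a homogeneous basis of the cohomology of $M(X)$.
\end{proof}

To divide by linear forms, we use Koszul complexes. For an $S$-complex $(C,D)$ and a linear form $\theta$, let $K(\theta;C)$ be the $S$-complex with degree $j$ part $C_j\oplus C_j$ and differential $(a,b)\mapsto(Da+\theta b,\,Db)$. It fits into an exact sequence
\begin{equation}\label{eq:cone}
0\to C\to K(\theta;C)\to C\to 0.
\end{equation}
By the five lemma, $K(\theta;-)$ preserves $S$-linear quasi-isomorphisms. Set $K_0(C)=C$ and $K_r(C)=K(\theta_r;K_{r-1}(C))$.

\begin{lemma}\label{lm:koszul-count}
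For all $r\leq d$ and all $j$, $\dim H^j(K_r(M(X)))=2^r\beta_j(X)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cone} and induction, the cohomology of $K_r(Q)$ is concentrated in degree zero and has dimension $2^r$. The claim follows from Lemma~\ref{lm:splitting}.
\end{proof}

\begin{lemma}\label{lm:comparison}
Let $C$ be an $S$-complex on which $\theta_1,\dots,\theta_{r-1}$ is a regular sequence. Let $U$ be the kernel of $\theta_r$ on $C/(\theta_1,\dots,\theta_{r-1})C$. Then the natural map
$$H^j(K_r(C))\to H^j\big(C/(\theta_1,\dots,\theta_r)C\big)$$
is injective if $U_j=0$, and it is bijective if $U_j=U_{j+1}=0$.
\end{lemma}
\begin{proof}
Let $r=1$ and $\theta=\theta_1$. The surjection $K(\theta;C)\to C/\theta C$ given by $(a,b)\mapsto a$ has kernel $E=\theta C\oplus C$, and $E$ contains the subcomplex $0\oplus U$. If $(\theta a,b)$ is a cocycle of $E/(0\oplus U)$, then $\theta(Da+b)=0$, so this cocycle is the coboundary of $(0,a)$. Hence $H^j(E)\cong H^j(U)$, and we obtain an exact sequence
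$$H^j(U)\to H^j(K(\theta;C))\to H^j(C/\theta C)\to H^{j+1}(U).$$
This proves the case $r=1$. For $r>1$, induction shows that $K_{r-1}(C)\to C/(\theta_1,\dots,\theta_{r-1})C$ is an $S$-linear quasi-isomorphism. Apply $K(\theta_r;-)$ and then the case $r=1$.
\end{proof}

We will also use the identity
\begin{equation}\label{eq:rank}
\rank\big(C_{k-1}\to C_k\big)=\sum_{j=0}^{k-1}(-1)^{k-1-j}\big(\dim C_j-\dim H^j(C)\big),
\end{equation}
valid for any cochain complex of finite-dimensional spaces in nonnegative degrees.

\section{Proof of the first main result}

Write $M=M(X)$ and $\overline M=M/(\theta_1,\dots,\theta_d)M$. Thus $\overline M_j$ is dual to the direct sum of the spaces of affine $j$-stresses on the vertex links.

\begin{theorem}\label{thm:main1}
Let $X$ be a cubical $(d-1)$-manifold with an immersion, and let $1\leq k\leq d/2$. Then
\begin{equation}\label{eq:main}
\tilde g^c_k(X)\ \geq\ \rank\big(D:\overline M_{k-1}\to\overline M_k\big)\ \geq\ 0.
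\end{equation}
In particular, every cubical $(d-1)$-sphere with simple zones has $g^c_k\geq 0$ for all $1\leq k\leq d/2$.
\end{theorem}

We first prove the theorem and then record what the same tools give when the zones are not simple.

\subsection{Simple zones}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
All vertices are good, so Theorem~\ref{thm:lefschetz} applies to each summand of $M$. Consequently, $\theta_1,\dots,\theta_{d-1}$ is a regular sequence on $M$, and $\dim\overline M_j=g^{sc}_j$ for $j\leq k$. Furthermore, the kernel $U$ of $\theta_d$ on $M/(\theta_1,\dots,\theta_{d-1})M$ vanishes in all degrees $j\leq k-1$, because $2(k-1)\leq d-2$.

Lemmas~\ref{lm:koszul-count} and~\ref{lm:comparison} now give
$$\dim H^j(\overline M)=2^d\beta_j\ \text{ for } j\leq k-2,\qquad \eta:=\dim H^{k-1}(\overline M)-2^d\beta_{k-1}\geq 0.$$
Substituting these into \eqref{eq:rank} and comparing with \eqref{eq:gtilde}, we find that
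\begin{equation}\label{eq:exact}
\tilde g^c_k(X)=\rank\big(D:\overline M_{k-1}\to\overline M_k\big)+\eta.
\end{equation}
This proves \eqref{eq:main}. A sphere with simple zones has an immersion by Lemma~\ref{lm:labeling}, and it satisfies $\tilde g^c_k=g^c_k$.
\end{proof}

\subsection{Other zones}

A zone \emph{crosses itself} if it contains all four edges of some square. A $(d-1)$-dimensional cubical complex is \emph{Cohen--Macaulay} over $\Z/2\Z$ if its vertex links are Cohen--Macaulay of dimension $d-2$ over $\Z/2\Z$ and $\tilde\beta_j=0$ for $j<d-1$.

\begin{proposition}\label{prop:CM}
Let $X$ be a $(d-1)$-dimensional cubical complex that is Cohen--Macaulay over $\Z/2\Z$. If no zone crosses itself, then $h^c_k(X)\geq 0$ for all $0\leq k\leq d$.
\end{proposition}
\begin{proof}
Use the labeling of Lemma~\ref{lm:labeling}. The $d-1$ vertices of any facet of $L_v$ have distinct colors, so the corresponding minor of the coefficient matrix of $\theta_1,\dots,\theta_{d-1}$ is nonzero. Hence these forms are a system of parameters for $\F[L_v]$ \cite[Section III.2]{Stanley96}, and so they are a regular sequence. The complex $M'=M/(\theta_1,\dots,\theta_{d-1})M$ therefore has $\dim M'_j=h^{sc}_j$. By Lemmas~\ref{lm:koszul-count} and~\ref{lm:comparison}, $\dim H^j(M')=2^{d-1}\beta_j$. For $1\leq k\leq d$, equations \eqref{eq:hc} and \eqref{eq:rank} then yield
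$$h^c_k=\rank\big(D:M'_{k-1}\to M'_k\big)+2^{d-1}\tilde\beta_{k-1}\geq 0.\qedhere$$
\end{proof}

With no assumption on the zones, we can prove the following.

\begin{proposition}\label{prop:error}
Let $X$ be any cubical $(d-1)$-sphere, and let $W$ be the set of vertices that lie on two edges of the same zone. Then for $1\leq k\leq d/2$,
$$g^c_k(X)\geq-2^d\sum_{v\in W}(\deg v)^{k-1}.$$
\end{proposition}
\begin{proof}
Use the labeling of Lemma~\ref{lm:labeling}; its good vertices are those outside $W$. The degree $j$ part of $K_d(M)$ is a sum of copies of $M_j$ indexed by the subsets $J\subseteq[d]$. Its differential is $D+\Theta$, where $D$ preserves each copy and $\Theta$ maps the copy $J$ to the copies $J\setminus r$ by $\theta_r$. All ranks below refer to maps from degree $k-1$ to degree $k$.

For $s\in\F\setminus 0$, rescaling the copy $J$ by $s^{|J|}$ shows that $\rank(sD+\Theta)=\rank(D+\Theta)$. Since $\F$ is infinite, it follows that $\rank(D+\Theta)\geq\rank\Theta$.

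The map $\Theta$ is the direct sum of the differentials $\Theta_v$ of the complexes $K_d(\F[L_v])$, where $\F[L_v]$ is given the zero differential. If $v$ is good, then Theorem~\ref{thm:lefschetz} and Lemma~\ref{lm:comparison} show that $H^j(K_d(\F[L_v]))$ injects into the degree $j$ part of $\F[L_v]/(\theta_1,\dots,\theta_d)$ for $j\leq k-1$. This map is also onto, since the copy $J=\emptyset$ consists of cocycles. By \eqref{eq:rank}, the rank of $\Theta_v$ is then
$$\rho_v:=\sum_{j=0}^{k-1}(-1)^{k-1-j}\big(2^d\dim\F[L_v]_j-g_j(L_v)\big).$$
For $v\in W$, define $\rho_v$ by the same formula. It is the rank of the analogous map built from generic forms on $L_v$, so $\rho_v\leq 2^d\dim\F[L_v]_{k-1}\leq 2^d(\deg v)^{k-1}$. Finally, Lemma~\ref{lm:koszul-count}, \eqref{eq:rank}, and \eqref{eq:gtilde} give
$$g^c_k=\rank(D+\Theta)-\sum_v\rho_v\ \geq\ \rank\Theta-\sum_v\rho_v\ \geq\ -\sum_{v\in W}\rho_v.\qedhere$$
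\end{proof}

\section{Proof of the second main result}

We now turn to the case of equality. The first step is to show that the differential detects every stress.

\begin{lemma}\label{lm:detect}
Let $k\geq 1$. If $D:\overline M_{k-1}\to\overline M_k$ is zero, then $\overline M_k=0$.
\end{lemma}
\begin{proof}
Consider a monomial of degree $k$ in $\F[L_w]$, and write it as $x_e\nu$ with $e=vw$. Then $\nu$ is supported on $\st(e,L_w)$. Let $\nu'\in\F[L_v]$ be the corresponding monomial on $\st(e,L_v)$. Since $e$ is the only edge joining $v$ to $w$, the component of $D\nu'$ at $w$ is $x_e\nu$. The module $\overline M$ is a direct sum over the vertices, so $x_e\nu$ vanishes in $\overline M$.
\end{proof}

\begin{theorem}\label{thm:main2}
Let $X$ be a cubical $(d-1)$-manifold with an immersion, and let $1\leq k<d/2$. Then $\tilde g^c_k(X)=0$ if and only if $g_k(L_v)=0$ for every vertex $v$. If $X$ is a sphere and a subcomplex of $I^N$, these conditions hold if and only if $X$ is $(k-1)$-stacked.
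\end{theorem}
\begin{proof}
If $\tilde g^c_k=0$, then \eqref{eq:main} and Lemma~\ref{lm:detect} show that $\overline M_k=0$. By Theorem~\ref{thm:lefschetz}, this says that $g_k(L_v)=0$ for all $v$.

Conversely, assume that $g_k(L_v)=0$ for all $v$. Then the rank in \eqref{eq:exact} is zero. By Lemma~\ref{lm:comparison}, to see that $\eta=0$ it is enough to check that $U_k=0$. If $2k\leq d-2$, this is part of Theorem~\ref{thm:lefschetz}. If $2k=d-1$, then at each vertex, $\theta_d$ is a surjection between spaces of dimensions $h_k(L_v)$ and $h_{k+1}(L_v)=h_{k-1}(L_v)$. These dimensions are equal, so again $U_k=0$. This proves the first claim.

Now let $X\subseteq I^N$ be a sphere. If $X$ is $(k-1)$-stacked, then $g^c_k=0$ by Lemma~\ref{lm:stacked}. Assume that $g_k(L_v)=0$ for all $v$. Identify the edges at $v$ with their colors, so that $L_v$ is a complex on a subset of $[N]$, and let $T_v$ be the ball provided by Theorem~\ref{thm:MN}.

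We claim that if $i\in\sigma\in T_v$ and $w=v+\epsilon_i$, then $\sigma\in T_w$. Let $\tau\subseteq\sigma$ have size at most $k$. The face $\tau\cup i$ of $T_v$ has size at most $k+1\leq d-k$, so it lies in $L_v$. The corresponding face of $X$ contains $w$, and hence $\tau\in L_w$. The claim follows from the definition of $T_w$.

Let $B$ consist of the faces of $I^N$ spanned at some $v\in V(X)$ by some $\sigma\in T_v$. By the claim, $B$ is a subcomplex of $I^N$ in which the link of $v$ is $T_v$. Thus $B$ is an $\R$-homology $d$-manifold with boundary $X$, and it has the same $(d-k)$-skeleton as $X$.

It remains to show that $B$ is acyclic. With any coefficients, $H_i(B,X)=0$ for $i\leq d-k$. Since $k\leq d-2$ and $k<d-k$, it follows that $\widetilde H_i(B)=0$ for $i\leq k$, both over $\R$ and over $\Z/2\Z$. In particular, the orientation double cover of $B$ is trivial. Lefschetz duality then gives $H^i(B;\R)\cong H_{d-i}(B,X;\R)=0$ for $i\geq k$.
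\end{proof}

\begin{corollary}
Let $X$ be a cubical $(d-1)$-sphere with simple zones. If $g^c_k(X)=0$ for some $k\geq 1$, then $g^c_j(X)=0$ for all $k\leq j\leq d/2$.
\end{corollary}
\begin{proof}
If $k+1\leq d/2$, then $g^{sc}_k=0$ by Theorem~\ref{thm:main2}, and so $g^c_{k+1}=g^{sc}_k-g^c_k=0$. Now use induction.
\end{proof}

We finish by showing that Theorem~\ref{thm:main1} gives all linear inequalities for our class. Spheres approaching the coordinate rays were first constructed in \cite{BBC}, and polytopes in \cite{AKN}. We include a short variant that visibly lies in a cube.

\begin{corollary}\label{cor:cone}
The closed convex hull of the $g^c$-vectors of cubical $(d-1)$-spheres with simple zones is the nonnegative orthant of $\R^{\lfloor d/2\rfloor}$. The same holds for spheres that are subcomplexes of cubes.
\end{corollary}
\begin{proof}
One inclusion is Theorem~\ref{thm:main1}. For the other, fix $1\leq k\leq d/2$. Joswig and Ziegler \cite{JZ} showed that for each $N\geq 2k$ there are a combinatorial $N$-cube $P\subset\R^N$ and a linear map $\pi:\R^N\to\R^{2k}$ that takes the $(k-1)$-skeleton of $P$ isomorphically onto that of the $2k$-polytope $\pi(P)$.

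A generic linear functional has a unique minimizer on each fiber of $\pi|_P$. By linear programming duality, these minimizers form a subcomplex $B_0$ of $P$, which $\pi$ maps homeomorphically onto $\pi(P)$. If $F$ is a face of $P$ of dimension at most $k-1$, then $P\cap\pi^{-1}(\pi(F))$ is a face with the same vertices as $F$, and so it equals $F$. Hence $F$ lies in the boundary of the ball $B_0$.

The $d$-ball $B=B_0\times I^{d-2k}$ is a subcomplex of an $(N+d-2k)$-cube, and its interior faces have dimension at least $d-k$. Let $X_N=\partial B$. Lemma~\ref{lm:stacked} gives $g^c_j(X_N)=0$ for $k<j\leq d/2$. Moreover, $X_N$ contains the $(k-1)$-skeleton of that cube. By \eqref{eq:gc}, $g^c_j$ equals $2^{j-1}f_{j-1}$ plus an affine function of $f_0,\dots,f_{j-2}$. Therefore $g^c_j(X_N)$ has order $2^NN^{j-1}$ for $1\leq j\leq k$.

So the $g^c$-vector of $X_N$ tends to infinity, and its direction tends to the $k$-th coordinate ray. Since $\partial I^d$ has $g^c$-vector zero, the closed convex hull contains all coordinate rays.
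\end{proof}

\section{Open problems}

The main remaining problem is to remove the assumption on zones. The results of Section~3 hold for every cubical sphere. What fails in general is Theorem~\ref{thm:lefschetz}, since linear forms that are constant on zones need not be generic on the links.

\begin{question}
Can the error term in Proposition~\ref{prop:error} be removed? Can it at least be removed when no zone crosses itself?
\end{question}

When $d=2k$, every vertex link has $g_k=0$ by the Dehn--Sommerville relations, so Lemma~\ref{lm:detect} gives no information. Lemma~\ref{lm:stacked} still applies, which suggests the following question.

\begin{question}
Let $X\subseteq I^N$ be a cubical $(2k-1)$-sphere with $g^c_k(X)=0$. Is $X$ necessarily $(k-1)$-stacked?
\end{question}

\end{document}
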